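\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{On the stability of generic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the sets that can be built from a smooth map and its derivatives with finitely many equations, inequalities and quantifiers. They include the duals, apparent contours, visible contours, symmetry sets and convex hulls of regular and singular submanifolds. We prove that every such construction is Whitney stratified and topologically stable for an open and dense set of maps, in all dimensions. Its generic local models are finite in number and come from polynomial maps. We also show that, outside a set of infinite codimension, every map-germ has a deformation by polynomials which is versal for the chosen geometry. We apply these results to the flat geometry of cuspidal edges and of wave fronts.
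\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{2020 Mathematics Subject classification 57R45, 58K25, 58A35, 53A05.}

\section{Introduction}\label{sec:intro}

Let $X\subset\R^3$ be the image of $(x,y)\mapsto(x,y^2,y^3)$, and let $f$ be a smooth embedding in $\R^3$ of a ball $B$ about the origin. The surface $f(X\cap B)$ is a cuspidal edge. Its contact with planes and lines gives rise to several sets: the dual surface, the apparent contour in each direction, and the set of directions at which the contour changes shape. One wants to know whether these sets keep their shape when a generic $f$ is perturbed, and whether a finite list of models describes them locally. The same two questions arise for every construction of extrinsic geometry, whatever the dimension and the singularities of the object.

The usual method is to choose a group of equivalences, classify its orbits and apply a versality theorem. Oset Sinha and Tari \cite{OT} do this for the cuspidal edge, with the technique of \cite{BW}, and find seven types of orthogonal projections. The normal form of the seventh has five moduli, so the two-parameter family of directions cannot unfold it versally. Its bifurcations are described in \cite{OT} for some regions of the space of moduli. In higher dimensions moduli are the rule. Moreover, for many constructions, such as a contour together with its inflections and bitangents, no suitable group is known.

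In this paper we answer both questions without using a group or a classification. We call a \emph{construction} any set defined from the jets of $f$ by a first-order formula (\S\ref{ssec:constr}). The formula may involve several points of the source, these points may come together, and the quantifiers may alternate.

We prove in \S\ref{sec:strat} that every construction is Whitney stratified and topologically stable for $f$ in an open and dense set (Theorem \ref{theo:stab}). If the construction depends on parameters, its bifurcation diagram is stable as well. It follows that any first-order property which holds on a dense set of maps holds on an open and dense set (Corollary \ref{cor:dense}). In \S\ref{sec:local} we show that the generic local models are finitely determined and finite in number (Theorem \ref{theo:finite}), and that almost all germs have geometrically versal deformations (Theorem \ref{theo:versal}). We return to cuspidal edges in \S\ref{sec:flat}, where we also treat closed wave fronts of any dimension.

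Several results of this kind are known for particular constructions. For the families of height and distance squared functions on a regular submanifold there is Looijenga's stability theorem \cite{looijenga,wall}, and for projections there are the transversality theorems of \cite{mather,montaldi}. Varchenko \cite{varchenko1,varchenko2} proved that topological determinacy and versality of map-germs hold in general. Damon \cite{damon} gave sufficient conditions for topological versality for geometric subgroups of $\mathcal A$ and $\mathcal K$. Deformations of plane curves that keep track of inflections and vertices are treated case by case in \cite{ST}. Where they apply, some of these results give equivalences of maps, which is more than can hold for arbitrary constructions (Remark \ref{rem:sharp}).

The closest general results are the following. Grigoriev and Yakovenko \cite{GY} used Newton interpolation to study multijet preimages near the diagonal. Grigoriev \cite{grigoriev}, and Le Gal \cite{legal} in one variable, showed that the functions in a residual set generate o-minimal structures. These theorems describe the sets attached to one map. For stability one has to compare all the maps in an open set, and we do so by stratifying the space of maps itself. The idea of controlling the diagonal by interpolation comes from \cite{GY}, and Kergin's interpolation is used for this purpose in \cite{AL,GS}.

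\section{Preliminaries}\label{sec:prel}

We define the objects of study in \S\ref{ssec:constr} and state in \S\ref{ssec:tools} the known results that we use.

\subsection{Geometric constructions}\label{ssec:constr}

Let $B$ be the closed unit ball of $\R^n$ and let $\F=C^\infty(B,\R^p)$, with the $C^\infty$ topology. We write $\|f\|_K$ for the $C^K$ norm and $P_D\subset\F$ for the polynomial maps of degree $\le D$. The jet space is $J^k=\R^n\times P_k$, so a jet includes its source point. For $x=(x_1,\ldots,x_r)\in B^r$ we put $j^kf(x)=(j^kf(x_1),\ldots,j^kf(x_r))$. A \emph{family} $F=(f_\lambda)_{\lambda\in\Lambda}$ is a smooth map $\Lambda\times B\to\R^p$, where $\Lambda$ is a manifold.

Subanalytic will mean globally subanalytic. Semialgebraic sets are subanalytic, and all of \S\ref{sec:strat} and \S\ref{sec:local} remains valid if ``subanalytic'' is replaced throughout by ``semialgebraic''.

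Let $Y\subset\R^m$ be compact and subanalytic. A \emph{construction} in $Y$ assigns to each $f\in\F$ a set
\begin{equation}\label{eq:constr}
S(f)=\{y\in Y\mid Q_1(x_1,t_1)\cdots Q_r(x_r,t_r):\ (y,t,j^kf(x))\in A\}.
\end{equation}
Here $A$ is a fixed subanalytic set, each $Q_i$ is $\exists$ or $\forall$, and $(x_i,t_i)$ ranges over $B\times[-1,1]$. A variable in $\R$ can be replaced by one in $(-1,1)$, and every first-order formula has a prenex form. So Boolean combinations, projections and closures of constructions are constructions. For subsets of $\R^m$ we take $Y$ to be the sphere $\R^m\cup\{\infty\}$.

For example, a point $y$ lies on the visible contour of a hypersurface in the direction $v$ when there \emph{exists} a point of tangency projecting to $y$ such that \emph{all} other points projecting to $y$ lie behind it. Duals, focal sets, symmetry sets, medial axes, affine equidistants, shadows and convex hulls are defined in the same way.

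A \emph{figure} is a finite list of constructions in the same $Y$. The \emph{type} of $S(f)$ is the class of this list of sets under homeomorphisms of $Y$. By lengthening the list, one can make the type record the point $\infty$, cusps, inflections or any other features defined by jets.

Let $V$ be a compact subanalytic space of parameters. A figure in $Y\times V$ has fibres $S_v(f)$ in $Y$, for $v\in V$. We say that $(S_v(f))$ and $(S_v(f'))$ are \emph{equivalent} if there is a homeomorphism $h$ of $V$ such that $S_v(f)$ and $S_{h(v)}(f')$ have the same type for all $v$. This is the usual fibre topological equivalence of bifurcation theory. Equivalence of germs at points of $V$ is defined with a germ of a homeomorphism.

\subsection{Stratification and interpolation tools}\label{ssec:tools}

We need the following properties of subanalytic sets (see \cite{DM}).

(a) They are closed under Boolean operations and projections, and each is a Boolean combination of closed ones. Each is a finite disjoint union of \emph{cells}, which are analytic submanifolds subanalytically diffeomorphic to Euclidean spaces. If $A\ne\emptyset$ then $\dim(\overline A\setminus A)<\dim A$. The image of the set where a smooth subanalytic map has rank $<d$ has dimension $<d$.

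(b) Any finite collection of them is compatible with a finite subanalytic Whitney stratification satisfying the frontier condition.

(c) (Hardt's theorem.) Given finitely many subanalytic subsets of $\R^m\times\R^q$, there is a finite subanalytic partition of $\R^q$ over each piece of which they are simultaneously topologically trivial. In particular, taking the closure commutes with taking the fibre over all points outside a nowhere dense subset of $\R^q$.

We also use two facts about smooth Whitney stratifications (see \cite[Chapters I and II]{GWPL}). A transverse slice of a Whitney stratification is a Whitney stratification. A smooth map from a closed Whitney stratified set to a manifold, which is proper and is a submersion on each stratum, is locally trivial by homeomorphisms that preserve the strata (Thom's first isotopy lemma).

\begin{prop}[\cite{kergin,micchelli}]\label{prop:kergin}
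Let $D=r(k+1)-1$. For $x\in B^r$ there is a linear projection $\K_x:\F\to P_D$ with the following properties.

{\rm (i)} $j^k(\K_xf)(x)=j^kf(x)$.

{\rm (ii)} $\K_xf$ is continuous in $x$, and $|\K_xf|\le C\|f\|_D$ with $C$ independent of $x$.

{\rm (iii)} If $x=(c,\ldots,c)$, then $\K_xf$ is the Taylor polynomial of degree $D$ of $f$ at $c$.
\end{prop}

The points $x_i$ need not be distinct. If $z_0,\ldots,z_D$ lists each of them $k+1$ times and $\Delta^j$ is the standard simplex, then
$$
(\K_xf)(z)=\sum_{j=0}^D\int_{\Delta^j}d^jf(s_0z_0+\cdots+s_jz_j)(z-z_0,\ldots,z-z_{j-1})\,ds_1\cdots ds_j.
$$

\section{Stratifications of the space of maps}\label{sec:strat}

A \emph{pattern} is a subanalytic set $A\subset\R^m\times(J^k)^r$ whose source points lie in $B$. We put $\sigma_f(y,x)=(y,j^kf(x))$ and
$$
\wt A=\{(y,x,f):\sigma_f(y,x)\in A\},\qquad
[A]=\{(y,f):(y,x,f)\in\wt A\mbox{ for some }x\}.
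$$
The sets $[A]\subset\R^m\times\F$ are called \emph{elementary}, and such an $x$ is a \emph{witness} of $(y,f)$. Neither $\wt A$ nor $[A]$ changes if $A$ is replaced by its preimage $A^1$ in the space of $(k+1)$-jets. Finite unions and intersections of elementary sets are elementary. So are their images and preimages under coordinate projections of $\R^m$.

For a subset $Z$ of a product $E\times\F$, a map $f$ and a family $F$, we write
$$
Z_f=\{y:(y,f)\in Z\},\quad Z_F=\{(y,\lambda):(y,f_\lambda)\in Z\},\quad Z|_D=Z\cap(E\times P_D).
$$
The sets $\wt A|_D$ and $[A]|_D$ are subanalytic. The first lemma says that they detect all limits, including those in which witnesses collide.

\begin{lem}\label{lem:closure}
Let $A$ be a pattern and $D_0=r(k+1)-1$. The closure of $\wt A$ is the same in all the $C^K$ topologies with $D_0\le K\le\infty$. It equals $\wt{A^*}$ for some pattern $A^*$, and $\wt{A^*}|_D$ is the closure of $\wt A|_D$ for $D\ge D_0$. The same statements hold for $[A]$ and $[A^*]$.
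\end{lem}

\begin{proof}
Suppose that $(y_i,x_i,f_i)\in\wt A$, with $x_i\in B^r$, converges to $(y,x,f)$ in the $C^{D_0}$ topology. Then $g_i=\K_{x_i}(f_i-f)$ tends to zero in $P_{D_0}$ and $(y_i,x_i,f+g_i)\in\wt A$. This proves the statements about the topologies and about $P_D$.

Now let $f'$ have the same $D_0$-jets as $f$ at the points of $x$. For each of the distinct points $c$ of $x$, let $x_i^c$ consist of the entries of $x_i$ that tend to $c$. Let $\chi_c$ be a smooth function equal to $1$ near $c$ and to $0$ near the other points of $x$. By Proposition \ref{prop:kergin} (ii) and (iii),
$$
u_i=\sum_c\chi_c\,\K_{x_i^c}(f-f')
$$
tends to zero in $\F$. For large $i$, the maps $f'+g_i+u_i$ and $f+g_i$ have the same $k$-jets at $x_i$. Hence $(y,x,f')$ also lies in the closure of $\wt A$.

The closure is therefore $\wt{A^*}$, where $A^*$ is its image under $(y,x,f)\mapsto(y,j^{D_0}f(x))$. For large $D$, each $j^{D_0}f(x)$ is the multijet of an element of $P_D$. So $A^*$ is the image of the closure of $\wt A|_D$, and it is subanalytic. The statements for $[A]$ follow because $B^r$ is compact.
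\end{proof}

For an elementary set $Z$ and $d\ge-1$, we write $\dim Z\le d$ if, for all large $D$, we have $\dim Z_g\le d$ for all $g$ outside a nowhere dense subset of $P_D$. Here $\dim\emptyset=-1$, and $Z$ is \emph{negligible} if $\dim Z\le-1$. Projections do not increase this dimension. By Lemma \ref{lem:closure} and Hardt's theorem, taking the closure does not change it.

We call a subset of $\F$ \emph{generic} if its complement is a closed negligible elementary set (with $m=0$). A generic set is open in the $C^K$ topology for all large $K$. It meets $P_D$ in a dense set for all large $D$, so it is dense in $\F$. Finite intersections of generic sets are generic. If $Z$ is negligible, then $Z_f=\emptyset$ for all $f$ in a generic set.

A pattern is \emph{separated} if the $r$ source points of each of its elements are distinct. Its \emph{index} is then $\dim A-r\dim P_k$, and $A^1$ has the same index. Any set $\wt A$ splits into finitely many parts according to which entries of $x$ coincide. After the repeated entries are deleted, each part is given by a separated pattern.

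A separated pattern $A$ is \emph{transverse} if it is a submanifold and $\sigma_f$ is transverse to $A$ for \emph{every} $f\in\F$. If its index is $d$, then for every family $F$ the set $\wt A_F$ is a manifold of dimension $d+\dim\Lambda$, and its projection to $\Lambda$ is a submersion. (Extend $F$ beyond $B$. The set $\wt A_F$ does not depend on the extension.)

A \emph{sheet} is a transverse pattern for which $\wt A_f\to\R^m$ is an immersion for every $f$. Then $\wt A_F\to\R^m\times\Lambda$ is an immersion, and the image of its germ at a witness is called a \emph{branch}.

\begin{lem}\label{lem:sheets}
{\rm (i)} If $A$ is separated, then $\wt A$ is a finite union of sets $\wt A_i$, where either $[A_i]$ is negligible, or $A_i$ is transverse and has index at most that of $A$.

{\rm (ii)} An elementary set $Z$ with $\dim Z\le d$ is the union of a negligible set and of finitely many sets $[A_i]$, where the $A_i$ are sheets of index $\le d$.
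\end{lem}

\begin{proof}
(i) We may assume that $A$ is a cell. Transversality of $\sigma_f$ to $A$ at $(y,x)$ is an open subanalytic condition on $(y,j^{k+1}f(x))\in A^1$. The part of $A^1$ where it holds is a transverse pattern. Let $A'$ be the remaining part. For large $D$, the map $(y,x,g)\mapsto\sigma_g(y,x)$, with $g\in P_D$, is a submersion wherever the entries of $x$ are distinct. By Sard's theorem, $\sigma_g$ is transverse to $A$ for almost all $g$. A subanalytic set of measure zero is nowhere dense, so $[A']$ is negligible.

(ii) We decompose $[A]$, for $A$ separated, by induction on the index. If the index is negative, then $[A]$ is negligible by (i). Otherwise, by (i), we may assume that $A$ is transverse.

The dimension $e$ of the kernel of the differential of $\wt A_f\to\R^m$ is a subanalytic function on $A^1$. Divide $A^1$ into cells on which $e$ is constant. The induction hypothesis applies to the cells of lower dimension. The others are open in $A^1$, and so are transverse. We may thus assume that $A$ is transverse, that $e$ is constant, and that there is a subanalytic diffeomorphism $\psi:A\to\R^N$. If $e=0$, then $A$ is a sheet.

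If $e>0$ we cut the fibres, as in the theory of subanalytic sets \cite{BM}. Choose affinely independent points $q_0,\ldots,q_N$ of $\R^N$. Let $\Gamma$ be a connected component of a fibre of $\wt A_f\to\R^m$. It is a manifold of dimension $e$, and $\sigma_f$ embeds it as a closed subset of $A$. So the functions $\theta_j=|\psi\circ\sigma_f-q_j|^2$ are proper on $\Gamma$, and at least one of them is not constant. Take a boundary point, in $\Gamma$, of the set where this $\theta_j$ attains its minimum. It is a critical point of $\theta_j|_\Gamma$ and a limit of regular points.

Being a critical point of $\theta_j$ along the fibre defines a subanalytic set $C_j\subset A^1$. We have shown that $[A]$ is the union of the sets $[C_j\setminus{\rm int}\,C_j]$, with interiors taken in $A^1$. These patterns have smaller index, which completes the induction.

Finally, if $A_i$ is a nonempty sheet of index $d'$ and $D$ is large, then $[A_i]_g$ has dimension $d'$ for $g$ in a nonempty open subset of $P_D$. Hence $d'\le d$.
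\end{proof}

\begin{lem}\label{lem:regular}
Let $Z$ be a closed elementary set with $\dim Z\le d$, where $d\ge0$. There are a closed elementary set $Z'\subset Z$ with $\dim Z'<d$ and finitely many sheets $A_i$ of index $d$ such that $Z=Z'\cup\bigcup_i[A_i]$ and the following holds. For every family $F$, the germ of $Z_F$ at any point of $(Z\setminus Z')_F$ equals each branch of the $A_i$ at that point.
\end{lem}

In particular, $(Z\setminus Z')_F$ is a submanifold of dimension $d+\dim\Lambda$ on which the projection to $\Lambda$ is a submersion. We call the $A_i$ the \emph{main sheets} of $Z$.

\begin{proof}
By Lemma \ref{lem:sheets}, we have $Z=R\cup\bigcup_i[A_i]$ with $\dim R<d$ and the $A_i$ sheets of index $d$. The set $\wt{A_i^*}\setminus\wt A_i$ is given by a pattern $\partial A_i$. For almost all $g\in P_D$, its slice is the frontier of $(\wt A_i)_g$. Hence $\dim[\partial A_i]<d$.

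For each pair $i,j$, consider the set of $(y,x,x',f)$ with $(y,x,f)\in\wt A_i$ and $(y,x',f)\in\wt A_j$. Split it according to the coincidences among the entries of $(x,x')$, and apply Lemma \ref{lem:sheets} (i). Let $E$ be one of the transverse pieces. In any family, a tangent vector to $\wt E_F$ is determined by its image in $\R^m\times\Lambda$, since $A_i$ and $A_j$ are sheets. So $\wt E_F$ is immersed in both $(\wt A_i)_F$ and $(\wt A_j)_F$, and $E$ has index $\le d$. If the index is $d$, both immersions are local diffeomorphisms, and the branches at $x$ and $x'$ coincide.

Let $Z'$ be the closure of the union of $R$, the sets $[\partial A_i]$, and the sets $[E]$ for all pieces $E$ that are negligible or of index $<d$. Then $Z'\subset Z$ and $\dim Z'<d$. At a point $a\in(Z\setminus Z')_F$ all the branches coincide.

Consider a sequence in $Z_F$ tending to $a$. A subsequence has witnesses for one $A_i$, and we may assume that they converge. Their limit is a witness of $a$ for $A_i$, because $a\notin[\partial A_i]_F$. The subsequence therefore ends up in the common branch, so this branch is the germ of $Z_F$ at $a$.
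\end{proof}

The next lemma transfers Whitney's condition (b) from polynomial maps to smooth ones. This is possible because the condition compares only two points at a time, so it involves a bounded number of witnesses.

\begin{lem}\label{lem:whitney}
Let $A$ and $A'$ be sheets, with $A'$ of index $d$. There are an integer $D$ and an elementary set $W$ with $\dim W<d$ that have the following property. Let $F$ be a family of the form $(f_\mu+g)$, where $\mu$ ranges over an open subset of a Euclidean space and $g$ ranges over $P_{D'}$, with $D'\ge D$. Suppose that $a_i\in[A]_F$ and $b_i\in[A']_F$, with $a_i\ne b_i$, tend to the same point outside $W_F$. Then the angle between $b_i-a_i$ and any branch of $A$ at $a_i$ tends to zero.
\end{lem}

\begin{proof}
We may assume that both sheets consist of $k$-jets, at $r$ and $r'$ points respectively. Put $D=(r+r')(k+1)-1$. For $(y,x,f)\in\wt A$, let $\T\subset\R^m\times\F$ be the space of pairs $(\eta,w)$ such that
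$$
\frac{d}{dt}\Big|_{t=0}\sigma_{f+tw}(y+t\eta,x+t\xi)
$$
is tangent to $A$ for some $\xi$. This condition involves only $y$, $\eta$, $j^{k+1}f(x)$ and $j^kw(x)$. In any family, a vector $(\eta,\dot\lambda)$ is tangent to the branch at $x$ if and only if $(\eta,\partial_\lambda f\cdot\dot\lambda)\in\T$.

Let $G$ be the set of $(y,\varepsilon,\delta,f)$, with $\varepsilon>0$, for which there are $x$, $x'$ and a vector $(\eta,w)$ in the unit ball of $\R^m\times P_D$ such that
$$
(y,x,f)\in\wt A,\qquad (y+\varepsilon\eta,x',f+\varepsilon w)\in\wt{A'},\qquad
\delta={\rm dist}\big((\eta,w),\T|_D\big).
$$
This set is elementary. By Lemma \ref{lem:closure}, so is
$$
W=\{(y,f):(y,0,\delta,f)\in\overline G\mbox{ for some }\delta>0\}.
$$

\emph{The dimension of $W$.} Let $N\ge D$ be large. Take a Whitney stratification of $\R^m\times P_N$ compatible with $[A]|_N$ and $[A']|_N$. It is enough to show that $W|_N$ meets no stratum $\Sigma$ of dimension $\ge d+\dim P_N$.

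Suppose that $a\in W|_N\cap\Sigma$. By Lemma \ref{lem:closure}, there are points $a_i\in[A]|_N$ and $b_i=a_i+\varepsilon_i(\eta_i,w_i)\in[A']|_N$, as in the definition of $G$, with $a_i\to a$, $\varepsilon_i\to0$ and $\delta_i\to\delta>0$. Since $\dim[A']|_N\le\dim\Sigma$, the frontier condition gives $b_i\in\Sigma$ for large $i$.

The chosen branch at $a_i$ has the same dimension as $[A]|_N$, so it coincides locally with a stratum at a dense set of its points. Choose such a point at distance $o(\varepsilon_i)$ from $a_i$, with tangent space at distance $o(1)$ from the tangent space $\T_i|_N$ at $a_i$. Condition (b) for these points and the $b_i$ shows that the distance from $(\eta_i,w_i)$ to $\T_i|_N$ tends to zero.

The operators ${\rm id}\times\K_{(x_i,x_i')}$ are uniformly bounded on $\R^m\times P_N$. They fix $(\eta_i,w_i)$ and map $\T_i|_N$ into $\T_i|_D$. Hence $\delta_i\to0$, which is a contradiction.

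\emph{Smooth families.} Let $F$, $a_i=(y_i,\lambda_i)$ and $b_i=(y_i',\lambda_i')$ be as in the statement, where $\lambda=(\mu,g)$. Let $x_i$ and $x_i'$ be witnesses, and write $\K_i=\K_{(x_i,x_i')}$. Put
$$
\varepsilon_i=C|b_i-a_i|,\qquad(\eta_i,\dot\lambda_i)=\frac{b_i-a_i}{\varepsilon_i},\qquad
w_i=\frac{\K_i(f_{\lambda_i'}-f_{\lambda_i})}{\varepsilon_i}.
$$
If the constant $C$ is large, then $(\eta_i,w_i)$ lies in the unit ball. The map $f_{\lambda_i}+\varepsilon_iw_i$ has the same $k$-jets at $x_i'$ as $f_{\lambda_i'}$. So $(y_i,\varepsilon_i,\delta_i,f_{\lambda_i})\in G$, where $\delta_i\le1$ is the corresponding distance. The limit point is not in $W_F$, so $\delta_i\to0$. Thus there are $(\eta_i',w_i')\in\T_i|_D$ at distance $o(1)$ from $(\eta_i,w_i)$.

By Taylor's formula and Proposition \ref{prop:kergin} (ii), the polynomial $u_i=w_i'-\K_i(\partial_\lambda f\cdot\dot\lambda_i)$ tends to zero. The map $\partial_\lambda f\cdot\dot\lambda_i+u_i$ has the same $k$-jets at $x_i$ as $w_i'$. Therefore $(\eta_i',\dot\lambda_i+(0,u_i))$ is tangent to the branch. It differs by $o(1)$ from $(\eta_i,\dot\lambda_i)$, which has length $1/C$.
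\end{proof}

Let $Z\subset\R^m\times\F$ be closed and elementary. A \emph{regular filtration} of $Z$ is a chain of closed elementary sets
$$
Z=Z_m\supset\cdots\supset Z_0\supset Z_{-1},\qquad \dim Z_d\le d,
$$
with the following property. For every family $F$, the \emph{strata} $(Z_d\setminus Z_{d-1})_F$, $d\ge0$, are submanifolds of dimension $d+\dim\Lambda$, they project submersively to $\Lambda$, and they satisfy condition (b). The filtration is \emph{compatible} with a set $W$ if $W_F$ always meets each stratum in an open and closed subset.

\begin{prop}\label{prop:filtration}
Every closed elementary set $Z$ has a regular filtration compatible with any given closed elementary sets $W_1,\ldots,W_l$. It is built by descending induction. At each step, $Z_{d-1}$ can be required to contain any chosen elementary subset of $Z_d$ of dimension $<d$.
\end{prop}

\begin{proof}
Given $Z_d$, let $Z_{d-1}$ be the closure of the union of the chosen subset and of the following sets:

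$\bullet$ the sets $Z'$ given by Lemma \ref{lem:regular} for $Z_d$ and for each $Z_d\cap W_j$;

$\bullet$ the sets $W\cap Z_d$ given by Lemma \ref{lem:whitney}, where $A'$ is a main sheet of $Z_d$ and $A$ is a main sheet of some $Z_e$ with $e>d$.

Then $\dim Z_{d-1}<d$, and the strata are submanifolds that project submersively to $\Lambda$. The intersection of $(W_j)_F$ with a stratum is a closed submanifold of the same dimension, so it is open and closed.

By Lemma \ref{lem:whitney}, condition (b) holds for the enlarged family $(f_\lambda+g)$, $g\in P_D$, when $D$ is large. The slice $g=0$ is transverse to the strata of this family, so (b) also holds for $(f_\lambda)$.
\end{proof}

The complement of an elementary set need not be elementary. To deal with universal quantifiers we use a wider notion. Let $Y$ be compact and subanalytic, and let $\tau$ be a function on $Y\times\F$ with values in any set. We call $\tau$ \emph{tame} if there are closed elementary sets $W_1,\ldots,W_l$ and a generic set $\U$ with the following property. For every family $F$ in $\U$, the function $\tau(y,f_\lambda)$ is constant along each continuous path in $Y\times\Lambda$ that neither enters nor leaves any $(W_j)_F$.

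Pairs of tame functions, functions of tame functions, and pull-backs of tame functions by projections $Y'\times Y\to Y$ are tame. If $\tau$ is defined on $Y\times V\times\F$, we denote by $\tau_*(v,f)$ the class of the function $\tau(\cdot,v,f)$ up to composition with homeomorphisms of $Y$.

\begin{theo}\label{theo:push}
Let $Y$ and $V$ be compact subanalytic sets, and let $\tau$ be tame on $Y\times V\times\F$. There are a regular filtration $(Z_d)$ of $V\times\F$ and a generic set $\U$, over which $Z_{-1}$ is empty, such that the following hold for every family $F$ in $\U$ and every point $a_0$ of a stratum $\Sigma\subset V\times\Lambda$.

{\rm (i)} The function $\tau(\cdot,a_0)$ is constant on the connected strata of a Whitney stratification of $Y$.

{\rm (ii)} For $a\in\Sigma$ near $a_0$ there are homeomorphisms $h_a$ of $Y$, continuous in $a$, with $h_{a_0}={\rm id}$ and $\tau(h_a(y),a)=\tau(y,a_0)$.

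In particular, $\tau_*$ is tame.
\end{theo}

\begin{proof}
Let the $W_j$ be the sets associated with $\tau$. We build $(Z_d)$ by Proposition \ref{prop:filtration}. Once $Z_d$ is known, take a regular filtration $(Z^d_e)$ of $Y\times Z_d$ compatible with the $W_j$. For each main sheet $A$ of each $Z^d_e$, let $C_A\subset A^1$ be the pattern where $\wt A_f\to V$ has rank $<d$. By \S\ref{ssec:tools} (a), applied to polynomial maps, the projection of $[C_A]$ to $V\times\F$ has dimension $<d$. We require $Z_{d-1}$ to contain these projections and the projection of $Z^d_{-1}$.

Choose $\U$ inside the generic set associated with $\tau$, and such that $Z_{-1}$ is empty over $\U$. Let $\Sigma=(Z_d\setminus Z_{d-1})_F$. The set $Y\times\Sigma$ is open in $(Y\times Z_d)_F$ and misses $(Z^d_{-1})_F$, so $(Z^d_e)$ gives it a Whitney stratification. Each stratum projects submersively to $\Lambda$, and for fixed $\lambda$ it projects to $V$ with rank $d$. Hence it projects submersively to $\Sigma$.

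The fibre over $a_0$ is a transverse slice, which gives (i). The projection $Y\times\Sigma\to\Sigma$ is proper, so the first isotopy lemma provides the $h_a$ on a connected neighbourhood of $a_0$. For fixed $y$, the points $(h_a(y),a)$ stay in one connected stratum. They neither enter nor leave any $(W_j)_F$, so $\tau$ is constant on them.
\end{proof}

\subsection{Stability of geometric constructions}\label{ssec:stab}

\begin{prop}\label{prop:tame}
The characteristic function of any construction is tame.
\end{prop}

\begin{proof}
The set $A$ in \eqref{eq:constr} is a Boolean combination of closed subanalytic sets. So the condition $(y,t,j^kf(x))\in A$, with $y$, $t$ and $x$ all free, defines a Boolean combination of closed elementary sets. Its characteristic function $\tau$ is tame.

Apply Theorem \ref{theo:push} to the projection that forgets $(x_r,t_r)\in B\times[-1,1]$. The class $\tau_*$ determines whether $\tau$ takes the value $1$ somewhere on the fibre, and whether it does so everywhere. Hence the formula obtained by adding $Q_r(x_r,t_r)$ has a tame characteristic function. Repeat this for the other quantifiers.
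\end{proof}

We can now prove the main result.

\begin{theo}\label{theo:stab}
Let $S$ be a figure in $Y\times V$. There are an integer $K$, a set $\U\subset\F$ which is $C^K$-open and $C^\infty$-dense, and for each $f\in\U$ a Whitney stratification $\mathcal V(f)$ of $V$, with the following properties.

{\rm (i)} For $f\in\U$ and $v\in V$, the sets of $S_v(f)$ are unions of strata of a Whitney stratification of $Y$. The figure $S(f)$ is locally topologically trivial over each stratum of $\mathcal V(f)$.

{\rm (ii)} For every smooth path $(f_t)$ in $\U$, there is an isotopy $h_t$ of $V$ which carries $\mathcal V(f_0)$ to $\mathcal V(f_t)$, and $S_{h_t(v)}(f_t)$ has the type of $S_v(f_0)$ for all $v$. There is also an isotopy of $Y\times V$ which carries $S(f_0)$ to $S(f_t)$.

{\rm (iii)} If $f\in\U$, then $(S_v(f'))$ is equivalent to $(S_v(f))$ for all $f'$ in a $C^K$-neighbourhood of $f$. In particular, $(S_v(f))$ is equivalent to $(S_v(g))$ for some polynomial map $g$.
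\end{theo}

\begin{proof}
Let $\tau$ be the list of the characteristic functions of $S$. It is tame by Proposition \ref{prop:tame}. Apply Theorem \ref{theo:push}, and let $\mathcal V(f)$ consist of the sets $(Z_d\setminus Z_{d-1})_f$. This gives (i).

Extend the path in (ii) to an open interval $\Lambda$. The filtration gives a Whitney stratification of $V\times\Lambda$ whose strata project submersively to $\Lambda$, and the first isotopy lemma gives $h_t$. The path $(h_t(v),t)$ stays in one stratum, so $\tau_*$ is constant along it. For the second isotopy, apply Theorem \ref{theo:push} to the projection of $Y\times V$ to a point, and intersect the two generic sets.

For (iii), use segments in a $C^K$-ball contained in $\U$. Such a ball contains polynomial maps.
\end{proof}

When $Y$ and $V$ are points, a construction is just a first-order property of $f$.

\begin{cor}\label{cor:dense}
The truth value of a first-order property is locally constant on an open and dense subset of $\F$. If the property holds on a dense set, for instance for almost all polynomial maps of each large degree, then it holds on an open and dense set.
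\end{cor}

\begin{rem}\label{rem:sharp}
(1) Theorem \ref{theo:stab} applies to maps defined on a closed manifold $M$. Embed $M$ analytically in the interior of $B$, and use the fact that restriction to $M$ has a continuous linear right inverse. The theorem also applies to generic families of maps with any finite number of parameters: add the parameters to the source and to $V$.

(2) The two isotopies in Theorem \ref{theo:stab} (ii) cannot in general be chosen to commute with the projection to $V$. Thom \cite{thom} found a one-parameter family of polynomial maps whose topological type varies continuously. The graph of the member with parameter $f(0)$ is a construction.

(3) There are countably many formulae with rational polynomial coefficients, and real coefficients can be treated as parameters in $V$. Intersecting the corresponding sets $\U$ recovers the o-minimality theorem of \cite{grigoriev}.
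\end{rem}

\section{Local models}\label{sec:local}

Let $S$ be a figure in $Y\times V$, let $c=(c_1,\ldots,c_s)\in B^s$ and let $\rho\in[0,1]$. We denote by $S^{c,\rho}(f)$ the figure obtained by restricting each variable $x_i$ in \eqref{eq:constr} to the points of $B$ at distance $\le\rho$ from some $c_j$. It describes the geometry of the part of $f$ near $c$. With $c$ and $\rho$ as extra parameters, it is again a figure.

Suppose that the equivalence class of the germ of $(S_v^{c,\rho}(f))$ at $v_0\in V$ is the same for all small $\rho>0$. We then call this class the \emph{local model} of $f$ at $(v_0,c)$. It depends on $f$ only through its germ at $c$.

\begin{lem}\label{lem:local}
{\rm (i)} Let $\tau$ be tame on $[0,1]\times Y\times\F$. For $f$ in a generic set and all $y$, the value $\tau(\rho,y,f)$ is constant for small $\rho>0$. This constant is a tame function of $(y,f)$.

{\rm (ii)} Let $\tau$ be tame on $Y\times\F$, and let $\U$ be a generic set contained in the one associated with $\tau$. The following holds for all large $K$. Let $y\in Y$ and $f\in\U$, and let $g\in\F$ have the same $K$-jets as $f$ on a finite set $c$. Then there is $f'\in\U$ which equals $g$ near $c$ and satisfies $\tau(y,f')=\tau(y,f)$.
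\end{lem}

\begin{proof}
(i) Pair $\tau$ with the characteristic function of $\{\rho=0\}$, and apply Theorem \ref{theo:push} to the projection that forgets $\rho$. A Whitney stratification of $[0,1]$ has a connected stratum containing an interval $(0,\rho_0)$. The value of $\tau$ on it is determined by the class of the pair under homeomorphisms of $[0,1]$.

(ii) Let the $W_j$ be the sets associated with $\tau$. Take $K$ so large that they are given by patterns of $K$-jets and are $C^K$-closed, and that $\U$ is $C^K$-open. Let $\chi_\varepsilon$ be a cut-off function equal to $1$ near $c$, supported within distance $\varepsilon$ of $c$, with derivatives of order $i$ of size $O(\varepsilon^{-i})$. Put
$$
f_t=f+t\chi_\varepsilon(g-f),\qquad -1<t<2.
$$
Then $\|f_t-f\|_K=O(\varepsilon)$. So for small $\varepsilon$ the family lies in $\U$, and $(y,f_t)\notin W_j$ whenever $(y,f)\notin W_j$.

If $(y,f)\in W_j$, fix a witness. For small $\varepsilon$, each of its points lies either in $c$ or outside the support of $\chi_\varepsilon$. The $K$-jets of $f_t$ at these points do not depend on $t$, so $(y,f_t)\in W_j$. Hence $\tau(y,f_t)$ is constant, and we take $f'=f_1$.
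\end{proof}

\begin{theo}\label{theo:finite}
Let $S$ be a figure in $Y\times V$ and let $s\ge1$. There are an integer $K$, an open and dense set $\U\subset\F$ and a \emph{finite} list of local models of polynomial maps such that the following hold for all $f\in\U$.

{\rm (i)} The local model of $f$ exists at every $(v_0,c)\in V\times B^s$ and belongs to the list.

{\rm (ii)} Every smooth map with the same $K$-jets as $f$ at $c$ has the same local model at $(v_0,c)$.

{\rm (iii)} If $f'$ is close to $f$, there is a homeomorphism of $V\times B^s$ which matches the local models of $f$ with those of $f'$.
\end{theo}

\begin{proof}
By Proposition \ref{prop:tame} and Theorem \ref{theo:push}, the type of $S_v^{c,\rho}(f)$ is a tame function of $(v,c,\rho,f)$. Add the variable $v_0$, pair this function with the characteristic function of $\{v=v_0\}$, and apply Theorem \ref{theo:push} to the projection that forgets $v$. This shows that the class of the germ at $v_0$ is a tame function of $(v_0,c,\rho,f)$.

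By Lemma \ref{lem:local} (i), the local model exists for $f$ in a generic set and is a tame function of $(v_0,c,f)$. Then (ii) follows from Lemma \ref{lem:local} (ii). Statement (iii) follows from Theorem \ref{theo:push}, applied to the projection of $V\times B^s$ to a point and to the segment from $f$ to $f'$.

By (ii), each local model of $f$ is a local model of some $g\in P_D$, where $D=s(K+1)-1$. The sets $S_v^{c,\rho}(g)$, with $g\in P_D$, form a single subanalytic family. By Hardt's theorem, their type takes finitely many values, each on a subanalytic set of $(v,c,\rho,g)$. Apply Hardt's theorem again, to these sets and to $\{v=v_0\}$, over the space of $(v_0,c,\rho,g)$. It gives finitely many classes of germs.
\end{proof}

\subsection{Geometrically versal deformations}\label{ssec:versal}

We now start from a germ $\varphi:(\R^n,0)\to\R^p$ whose jet of some order $d$ may be as degenerate as we like. Fix a figure $S$ in $Y\times V$ defined by semialgebraic sets. For a representative of $\varphi$ and small $\rho$, write $E_\rho(\varphi)$ for the equivalence class of $(S_v^{0,\rho}(\varphi))_{v\in V}$.

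We say that the deformation $(\varphi+g)_{g\in P_d}$ is \emph{$S$-versal} if the following holds. For every smooth deformation $(\varphi_\lambda)$ of $\varphi$, with $\lambda\in(\R^l,0)$, and every small $\rho>0$, there is a continuous germ $\psi:(\R^l,0)\to(P_d,0)$ such that
$$
E_\rho(\varphi_\lambda)=E_\rho(\varphi+\psi(\lambda)).
$$

\begin{theo}\label{theo:versal}
For every $d$ there are an integer $K>d$ and a non-zero polynomial $\Delta_d$ in the Taylor coefficients of degrees $d+1,\ldots,K$ with the following property. If $\Delta_d(\varphi)\ne0$, then:

{\rm (i)} $E_\rho(\varphi)$ is constant for small $\rho>0$, and this constant depends only on $j^K\varphi(0)$;

{\rm (ii)} the deformation $(\varphi+g)_{g\in P_d}$ is $S$-versal.

The germs on which all the $\Delta_d$ vanish form a set of infinite codimension.
\end{theo}

\begin{proof}
Let $\hat P=P_d\cup\{\infty\}$. The sets $S^{0,\rho}(f+g)$, taken to be empty for $g=\infty$, form a figure with extra parameters $(g,\rho)\in\hat P\times[0,1]$. Two applications of Theorem \ref{theo:push} show that $\tau(g,\rho,f)=E_\rho(f+g)$ is tame. Let $\tau_0(g,f)$ be its value for small $\rho$, as in Lemma \ref{lem:local} (i). Let $(Z_e)$ be the filtration of $[0,1]\times\F$ given by Theorem \ref{theo:push} for the projection that forgets $g$.

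Choose a generic set $\U$ and an integer $K>d$ for which that theorem holds, Lemma \ref{lem:local} (ii) holds for $\tau_0$, and $\U\cap P_K$ is dense in $P_K$. The set $(\U\cap P_K)+P_d$ is semialgebraic, dense in $P_K$ and invariant under translation by $P_d$. Its complement therefore lies in the zero set of a non-zero polynomial $\Delta_d$ on $P_K/P_d$.

Suppose that $\Delta_d(\varphi)\ne0$. The Taylor polynomial of degree $K$ of $\varphi$ is then $f+g_0$, with $f\in\U$ and $g_0\in P_d$. Lemma \ref{lem:local} (ii) gives $f'\in\U$ whose germ at $0$ is $\varphi-g_0$ and which satisfies $\tau_0(g_0,f')=\tau_0(g_0,f)$. This proves (i).

Given $(\varphi_\lambda)$, use a cut-off function to get a family $(f_\lambda)$ with $f_0=f'$ and $f_\lambda+g_0=\varphi_\lambda$ on a fixed neighbourhood of $0$. The set $(Z_0)_{f'}$ is finite, so it does not contain small $\rho>0$. For such a $\rho$, the points $(\rho,\lambda)$ with $\lambda$ near $0$ lie in the open stratum. Theorem \ref{theo:push} (ii) gives homeomorphisms $h_\lambda$ of $\hat P$ with $\tau(h_\lambda(g),\rho,f_\lambda)=\tau(g,\rho,f')$. Then $\psi(\lambda)=h_\lambda^{-1}(g_0)-g_0$ proves (ii).

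Finally, choose $d_1<d_2<\cdots$ so that $d_{i+1}$ exceeds the integer $K$ associated with $d_i$. The polynomials $\Delta_{d_i}$ involve disjoint sets of variables, so the common zeros of any $q$ of them have codimension at least $q$.
\end{proof}

\section{Flat geometry of cuspidal edges and wave fronts}\label{sec:flat}

Let $X\subset\R^n$ be a closed semialgebraic hypersurface with singular set $\Sigma$. It may be the model of a cuspidal edge, a swallowtail, a cross-cap or a corner. Let $f:B\to\R^n$ be an embedding and put $M=f(X\cap B)$.

For $v\in S^{n-1}$, let $\Pi_v$ be the orthogonal projection to $v^\perp$. The \emph{proper contour generator} is the closure of the set of points $f(x)$ with $x\in(X\setminus\Sigma)\cap B$ and $v\in df_x(T_xX)$. A point $q\in M$ is \emph{visible} if $q+tv\notin M$ for all $t>0$. The \emph{view} of $M$ along $v$ consists of the hyperplane $v^\perp$ and the images under $\Pi_v$ of $M$, of $f(\Sigma\cap B)$, of the proper contour generator, and of the visible parts of these sets.

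The views form a figure with parameter space $S^{n-1}$. We may add to it the cusps, inflections and bitangents of the contour. In the same way, the sections of $M$ and $f(\Sigma\cap B)$ by hyperplanes form a figure with parameter space the dual projective space. The duals of $M$ and of the strata of its singular set form a figure in that space. Embeddings are open in $\F$, so Theorems \ref{theo:stab} and \ref{theo:finite} give the following.

\begin{cor}\label{cor:edge}
For an open and dense set of embeddings $f$, the family of views of $M$, the family of its hyperplane sections and its duals are topologically stable. For each $s$, and for $f$ in an open and dense set, the bifurcations of the views of $M$ near any $s$ points belong to one finite list of polynomial models. Each is determined by the jets of $f$ of a fixed order at those points.
\end{cor}

For the cuspidal edge, this includes the singularities of Type 7 in \cite{OT}, together with all the multi-local events that appear in their bifurcations. In spite of the five moduli, only finitely many bifurcation diagrams occur for a generic cuspidal edge, and each persists under perturbation. The proof does not enumerate them.

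In high dimensions, the singularities of a generic wave front have moduli of their own, so there is no fixed model $X$. Let $M$ now be a closed $n$-manifold. A \emph{wave front} is the map $\phi$ given by a Legendre immersion $L=(\phi,\nu):M\to\R^{n+1}\times S^n$, that is, an immersion with $\nu\cdot d\phi=0$. Its views, sections and duals are defined as above, with $\Sigma$ the set of singular points of $\phi$.

\begin{theo}\label{theo:fronts}
For every closed manifold $M$, there is an open and dense set of Legendre immersions on which the equivalence classes of the family of views and of the family of hyperplane sections, and the type of the duals, are locally constant.
\end{theo}

\begin{proof}
The set of Legendre immersions near which these classes are constant is open. We show that it is dense near a given $L_0$.

Embed $M$ analytically in the interior of a ball $B$. Let $\alpha=\nu\cdot dq$ be the contact form of $\R^{n+1}\times S^n$, and let $\alpha_0$ be that of $J^1(M,\R)$. By the Legendre neighbourhood theorem (see \cite{geiges}), $L_0$ extends to a local diffeomorphism $\Phi_0$, defined near the zero section of $J^1(M,\R)$, with $\Phi_0^*\alpha=\alpha_0$.

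Approximate $\Phi_0$ by an analytic map $\Phi_1$. The forms $(1-t)\alpha_0+t\,\Phi_1^*\alpha$ are analytic contact forms close to $\alpha_0$. The vector field in Moser's proof of Gray's theorem is then analytic and small. Composing $\Phi_1$ with its time-one flow gives an analytic local contactomorphism $\Phi$. It is defined near a compact subanalytic neighbourhood $O$ of the zero section, and is as close to $\Phi_0$ as we wish.

Every Legendre immersion $L$ near $L_0$ lifts through $\Phi$ to a Legendre embedding close to the zero section. So $L=\Phi\circ j^1a\circ\kappa$, where the function $a\in C^\infty(M)$ and the diffeomorphism $\kappa$ of $M$ depend continuously on $L$. The views, sections and duals do not depend on $\kappa$. Since $\Phi|_O$ is subanalytic, they are figures in a map $f\in C^\infty(B,\R)$ with $f|_M=a$. (We take them to be empty when $j^1a$ leaves $O$.) By Theorem \ref{theo:stab} and Remark \ref{rem:sharp} (1), their classes are locally constant on an open and dense set of functions $a$. The corresponding immersions are dense near $L_0$.
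\end{proof}

The same proof applies to any first-order construction on wave fronts that is independent of the parametrisation, such as the caustic or the family of parallels.

\end{document}
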